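\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\de}{\,{\rm d}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\vv}{\mathcal{V}}
\newcommand{\hs}{\mathcal{S}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\ii}{\mathcal{I}}
\newcommand{\lh}{\mathcal{L}(\mathcal{H})}
\newcommand{\trh}{\mathcal{T}(\mathcal{H})}
\newcommand{\trhzero}{\mathcal{T}_0(\mathcal{H})}
\newcommand{\boro}{\mathcal{B}(\Omega)}
\newcommand{\scal}[2]{\left\langle #1 , #2 \right\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\dom}{{\rm dom}\,}
\newcommand{\ran}{{\rm ran}\,}
\newcommand{\tr}[1]{{\rm tr}\left[#1\right]}
\newcommand{\trap}[2]{{\rm tr}^{#1}\left[#2\right]}

\begin{document}

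\title{Covariant quantum instruments without imprimitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the Carmeli--Heinosaari--Toigo classification of the
instruments covariant under an irreducible representation of a locally compact
group. The operator that generates the instrument is found as a weak limit of
normalized Choi operators. No dilation theorem, imprimitivity theorem or
Radon--Nikod\'ym theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The statistics of a quantum measurement and the state change that it causes are
recorded together in an instrument \cite{DaLe70}. When a group acts on both the
system and the outcomes, one wants to list the instruments that respect the two
actions. If the action on the outcomes is transitive, such an instrument ought to
be determined by its density at a single point. The difficulty is to show that
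this density exists.

Davies solved the problem for compact groups in finite dimension \cite{Davies70},
and Holevo treated Abelian groups \cite{Holevo98}. Carmeli, Heinosaari and Toigo
\cite[Theorem 3]{CHT09} solved it for an irreducible representation of a locally
compact group, unimodular or not, and an outcome space with compact stabilizer.
They construct a covariant dilation, identify it by Mackey's imprimitivity theorem,
and then classify the intertwiners into an induced representation. The later
extensions by Haapasalo and Pellonp\"a\"a \cite{HaPe17,HaPe21} also go through
dilations and imprimitivity systems. For observables there is, besides this method
\cite{CDT03}, a measure theoretic one \cite{Holevo79,Werner84,KLY06}, which Kiukas
carried over to nonunimodular groups \cite{Kiukas06}. It obtains a density almost
everywhere from the Radon--Nikod\'ym property of the trace class, and must then
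remove the exceptional null sets from the covariance relation.

Here we prove the theorem of \cite{CHT09}, in full generality, by computing the
density at one point directly. We evaluate the instrument on shrinking
neighbourhoods of that point and show that the normalized Choi operators are
contractions. Any weak limit point of them generates the instrument, by Fubini's
theorem and dominated convergence. The only result we take from representation
theory is the Duflo--Moore orthogonality relation, which is already needed to state
the theorem.

Several ingredients are borrowed. Step (B) of the proof is Kiukas's argument for
observables \cite[Proposition 1 and Lemma 4]{Kiukas06}. Taking a weak limit along
an approximate identity is the classical proof of Wendel's theorem on multipliers
\cite{Wendel52}. The use of Choi's matrix \cite{Choi75} as a sesquilinear form in
infinite dimension appears in \cite{Holevo10}, and Choi states are applied to
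covariant channels in \cite{Haapasalo19}. For instruments in finite dimension,
Choi operators and their square roots are used in \cite{CDP09}. Our contribution
is to combine these so that they replace all three stages of the original proof.

Section \ref{sec:def} sets up the notation, and Section \ref{sec:irr} contains the
main theorem with its entire proof. In Sections \ref{sec:proj} and \ref{sec:cp} we
obtain its projective version and its formulation by completely positive maps.
Section \ref{sec:structure}, on which nothing else depends, gives a short proof of
the covariant dilation theorem \cite[Theorem 1]{CHT09} as well.

\section{Basic definitions}\label{sec:def}

Scalar products are linear in the first entry, and $u\odot v$ is the operator
$w\mapsto\scal{w}{v}u$. Throughout, $\hh\neq\{0\}$ is a separable complex Hilbert
space with orthonormal basis $\{e_j\}$, and $\lh$ and $\trh$ are its bounded and
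trace class operators. For a Hilbert space $\kk$, we regard $\kk\otimes\hh^*$ as
the space of Hilbert--Schmidt operators from $\hh$ to $\kk$, with norm
$\norm{\cdot}_2$. We put $\hs=\hh\otimes\hh^*$.

For $\psi\in\kk\otimes\hh$ and $w\in\hh$, let $\psi[w]\in\kk$ be the partial scalar
product, given by $(\xi\otimes u)[w]=\scal{u}{w}\xi$. Writing ${\rm tr}^\kk$ for
the partial trace over $\kk$, one checks on product vectors that
\begin{gather}
\psi=\sum\nolimits_j\psi[e_j]\otimes e_j,\qquad
\big((A_1\otimes A_2)\psi\big)[w]=A_1\big(\psi[A_2^*w]\big),\label{eq:slice}\\
\scal{\trap{\kk}{\psi\odot\psi'}w'}{w}=\scal{\psi[w]}{\psi'[w']}.\label{eq:ptrace}
\end{gather}

Let $G$ be a locally compact second countable Hausdorff (lcsc) group acting
continuously on an lcsc space $\Omega$, whose Borel $\sigma$-algebra is $\boro$.
Let $U$ be a strongly continuous unitary representation of $G$ in $\hh$. Then
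$\pi_gK=U_gKU_g^*$ defines a strongly continuous unitary representation $\pi$ in
$\hs$.

\begin{definition}
An \emph{instrument} based on $\Omega$ is a family of completely positive linear
maps $\ii_X:\trh\to\trh$, $X\in\boro$, such that $\ii_\Omega$ preserves the trace
and $X\mapsto\ii_X(T)$ is $\sigma$-additive in the trace norm for each $T$. It is
\emph{$U$-covariant} if
\[
\ii_{g\cdot X}(T)=U_g\,\ii_X(U_g^*TU_g)\,U_g^*
\qquad\forall g\in G,\ X\in\boro,\ T\in\trh .
\]
\end{definition}

The maps $\ii_X$ are positive, hence bounded. By polarization, $\ii$ is therefore
determined by the numbers $\scal{\ii_X(v\odot v)w}{w}$ with $w\in\hh$ and $v$ in a
dense subspace.

The \emph{observable} of $\ii$ is defined by
$\scal{E(X)v}{v}=\tr{\ii_X(v\odot v)}$. The \emph{Choi form} of $\ii_X$ is the
sesquilinear form on the finite rank operators defined by
\begin{equation}\label{eq:choi}
q_X(v\odot w,\,v'\odot w')=\scal{\ii_X(v\odot v')w'}{w}.
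\end{equation}
It is positive: for $K=\sum_iv_i\odot w_i$, complete positivity gives
$q_X(K,K)=\sum_{i,j}\scal{\ii_X(v_i\odot v_j)w_j}{w_i}\geq0$. If $\ii$ is
$U$-covariant, then
\begin{equation}\label{eq:cov}
E(g\cdot X)=U_gE(X)U_g^*,\qquad q_{g\cdot X}(\pi_gK,\pi_gL)=q_X(K,L).
\end{equation}

\section{The case of an irreducible representation}\label{sec:irr}

In Sections \ref{sec:irr}--\ref{sec:cp} we assume that
\begin{itemize}
\item $U$ is irreducible;
\item $\Omega=G/H$ for a compact subgroup $H$ of $G$.
\end{itemize}
Let $\mu_G$ be a left Haar measure, $\Delta$ the modular function, and
$\mu_\Omega$ the image of $\mu_G$ under $g\mapsto\dot g=gH$. Note that $\Delta=1$
on $H$.

One calls $U$ \emph{square integrable} if $g\mapsto\scal{u}{U_gu}$ is in $L^2(G)$
for some $u\neq0$. We quote the orthogonality relation of Duflo and Moore
\cite[Theorem 3]{DuMo76}.

\begin{theorem}\label{teo:DM}
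If $U$ is square integrable, there is a unique injective positive selfadjoint
operator $C$ such that $U_gC=\Delta(g)^{-1/2}CU_g$ for all $g\in G$ and
\begin{equation}\label{eq:DM}
\int_G|\scal{u}{U_gx}|^2\de\mu_G(g)=\norm{u}^2\norm{C^{-1}x}^2
\qquad\forall u,x\in\hh,\ u\neq0,
\end{equation}
where the right-hand side means $\infty$ if $x\notin\ran C$.
\end{theorem}

As in \cite{CHT09}, fix a strongly continuous unitary representation $\sigma$ of
$H$ in a separable Hilbert space $\vv$ which contains every other such
representation, for instance a countably infinite multiple of the regular one.
Put
\[
\cc=\left\{B\in\vv\otimes\hh\otimes\hh^*\ \middle|\ \norm{B}_2=1,\
BU_h=(\sigma_h\otimes U_h)B\ \ \forall h\in H\right\}.
\]
If $U$ is square integrable, let
$\trhzero={\rm span}\,\{v\odot u\mid v,u\in\dom C\}$. For $B\in\cc$, write
$B_g=(I\otimes U_g)BU_g^*$ and define $\phi_B(\cdot,\dot g)$ on $\trhzero$ by
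linear extension of
\[
\phi_B(v\odot u,\dot g)=\Delta(g)^{-1}\,\trap{\vv}{B_gCv\odot B_gCu}.
\]
The right-hand side is trace norm continuous in $g$. It depends only on $\dot g$,
because $B_{gh}=(\sigma_h^*\otimes I)B_g$ for $h\in H$.

\begin{theorem}[Carmeli, Heinosaari and Toigo]\label{teo:main}
Let $U$ be square integrable and $B\in\cc$. Then exactly one instrument $\ii^B$
satisfies
\begin{equation}\label{eq:main}
\ii^B_X(T)=\int_X\phi_B(T,\dot g)\de\mu_\Omega(\dot g)
\qquad\forall X\in\boro,\ T\in\trhzero .
\end{equation}
The integral converges in the trace norm, and $\ii^B$ is $U$-covariant.

Conversely, the existence of a $U$-covariant instrument based on $\Omega$ forces
$U$ to be square integrable, and every such instrument equals $\ii^B$ for some
$B\in\cc$.
\end{theorem}

The proof uses an approximate identity. Take a decreasing base $\{N_n\}$ of
compact symmetric neighbourhoods of the identity $e\in G$, and set
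\[
S_n=HN_nH,\qquad Y_n=\{\dot s\mid s\in S_n\},\qquad c_n=1/\mu_G(S_n).
\]
The sets $Y_n$ are compact and $H$-invariant. Since $H$ is compact and fixes
$\dot e$, each neighbourhood of $\dot e$ contains $Y_n$ for all large $n$.

\begin{lemma}\label{lem:average}
Let $m$ be a finite positive Borel measure on $\Omega$ and $f$ a bounded
continuous function on $\Omega$. Then
\[
\lim_{n\to\infty}c_n\int_Gf(\dot g)\,m(g\cdot Y_n)\de\mu_G(g)=\int_\Omega f\de m .
\]
For $f=1$, equality holds for every $n$, without the limit.
\end{lemma}

\begin{proof}
Since $S_n=S_nH=S_n^{-1}$, we have $\dot a\in g\cdot Y_n$ if and only if
$g\in aS_n$. By Fubini's theorem and left invariance, the $n$th term equals
\[
\int_\Omega\left(c_n\int_{S_n}f(a\cdot\dot s)\de\mu_G(s)\right)\de m(\dot a).
\]
The inner average is bounded by $\sup|f|$, tends to $f(\dot a)$, and equals $1$
if $f=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
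Step (A) proves the first part, and steps (B)--(E) the converse.

\smallskip
(A) \emph{The instrument $\ii^B$.} For any $B\in\vv\otimes\hh\otimes\hh^*$ and
$v\in\dom C$, put $Wv(g)=\Delta(g)^{-1/2}B_gCv$, as in \cite{CHT09}. Expanding in
an orthonormal basis $\{\psi_k\}$ of $\vv\otimes\hh$, substituting
$g\mapsto g^{-1}$ and using \eqref{eq:DM}, we get
\begin{equation}\label{eq:norm}
\int_G\norm{Wv(g)}^2\de\mu_G(g)
=\sum_k\int_G|\scal{B^*\psi_k}{U_gCv}|^2\de\mu_G(g)=\norm{B}_2^2\norm{v}^2 .
\end{equation}
So, for $B\in\cc$, the map $W$ extends to an isometry $\hh\to\kk\otimes\hh$, where
$\kk=L^2(G;\vv)$. Let $P(X)$ be multiplication by $\chi_X(\dot g)$ in $\kk$. Then
\[
\ii^B_X(T):=\trap{\kk}{(P(X)\otimes I)WTW^*}
=\trap{\kk}{(P(X)\otimes I)WTW^*(P(X)\otimes I)}
\]
is an instrument, and by \eqref{eq:ptrace} it satisfies \eqref{eq:main} weakly.
The trace norm of $\phi_B(v\odot u,\dot g)$ is at most $\norm{Wv(g)}\norm{Wu(g)}$,
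so the integral converges in the trace norm. Covariance follows from
$(WU_av)(g)=(I\otimes U_a)Wv(a^{-1}g)$, and uniqueness from the density of
$\trhzero$ in $\trh$.

\smallskip
(B) \emph{Square integrability and a trace bound.} Now let $\ii$ be any
$U$-covariant instrument, and put $F_n=(c_nE(Y_n))^{1/2}$. Lemma \ref{lem:average}
with $f=1$ and $m=\scal{E(\cdot)u}{u}$, together with \eqref{eq:cov}, gives
\[
\norm{u}^2=\int_G\norm{F_nU_g^*u}^2\de\mu_G(g)
=\sum_j\int_G|\scal{u}{U_gF_ne_j}|^2\de\mu_G(g)\qquad\forall u\in\hh .
\]
Hence some $F_ne_j$ is nonzero, and taking it for $u$ shows that $U$ is square
integrable. By \eqref{eq:DM}, the same identity now says that every $F_ne_j$ lies
in $\ran C$ and that $\sum_j\norm{C^{-1}F_ne_j}^2=1$. If $Cv_1,\dots,Cv_k$ are
orthonormal, Bessel's inequality therefore gives
\begin{equation}\label{eq:bessel}
c_n\sum_i\scal{E(Y_n)v_i}{v_i}=\sum_{i,j}|\scal{v_i}{F_ne_j}|^2
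=\sum_{i,j}\left|\scal{Cv_i}{C^{-1}F_ne_j}\right|^2\leq1 .
\end{equation}

\smallskip
(C) \emph{The weak limit.} Let $\hs_0$ be the dense subspace of $\hs$ formed by
the finite rank operators with range in $\ran C$. On $\hs_0$, consider the
positive forms
\[
r_n(K,L)=c_n\,q_{Y_n}(C^{-1}K,C^{-1}L).
\]
For finite orthonormal families $\{x_i\}\subset\ran C$ and $\{w_j\}\subset\hh$,
equations \eqref{eq:choi} and \eqref{eq:bessel} give
\begin{equation}\label{eq:trace}
\sum_{i,j}r_n(x_i\odot w_j,\,x_i\odot w_j)
\leq c_n\sum_i\scal{E(Y_n)C^{-1}x_i}{C^{-1}x_i}\leq1 .
\end{equation}
Every $K\in\hs_0$ lies in the span of such an orthonormal system
$\{x_i\odot w_j\}$, and the norm of a positive matrix is at most its trace. Thus
$r_n(K,K)\leq\norm{K}_2^2$, and $r_n(K,L)=\scal{\rho_nK}{L}$ for an operator
$0\leq\rho_n\leq I$ on $\hs$. For $h\in H$ we have $h\cdot Y_n=Y_n$ and
$U_hC=CU_h$, so $\rho_n$ commutes with $\pi_h$ by \eqref{eq:cov}.

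As $\hs$ is separable, a subsequence of $\{\rho_n\}$ converges in the weak
operator topology. Its limit $\rho$ is positive and commutes with $\pi|_H$.
Passing to the limit in \eqref{eq:trace}, with the $x_i$ and $w_j$ drawn from an
orthonormal basis of $\hh$ contained in $\ran C$, we get $\tr{\rho}\leq1$.

\smallskip
(D) \emph{The density.} Fix $v\in\dom C$ and $w\in\hh$. Put $K=Cv\odot w$ and
$m(X)=\scal{\ii_X(v\odot v)w}{w}=q_X(v\odot w,v\odot w)$. Since
$\pi_g^*(v\odot w)=\Delta(g)^{-1/2}C^{-1}\pi_g^*K$, equation \eqref{eq:cov} gives
\[
c_n\,m(g\cdot Y_n)=\Delta(g)^{-1}\scal{\rho_n\pi_g^*K}{\pi_g^*K}
\leq\Delta(g)^{-1}\norm{K}_2^2 .
\]
If $f\in C_c(\Omega)$, then $g\mapsto f(\dot g)$ has compact support. So Lemma
\ref{lem:average} and dominated convergence along the subsequence yield
\[
\int_\Omega f\de m
=\int_Gf(\dot g)\,\Delta(g)^{-1}\scal{\rho\,\pi_g^*K}{\pi_g^*K}\de\mu_G(g).
\]
As $f$ is arbitrary, for every $X\in\boro$ we have
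\begin{equation}\label{eq:density}
\scal{\ii_X(v\odot v)w}{w}
=\int_X\Delta(g)^{-1}\big\|\rho^{1/2}\pi_g^*(Cv\odot w)\big\|_2^2
\de\mu_\Omega(\dot g).
\end{equation}

\smallskip
(E) \emph{The operator $B$.} It remains to reorder the tensor factors of
$\rho^{1/2}$. Choose an isometry $J:\hs\to\vv$ intertwining $\pi|_H$ with
$\sigma$. Then $R=J\rho^{1/2}$ is Hilbert--Schmidt and $R\pi_h=\sigma_hR$. Define
\[
Bx=\sum\nolimits_jR(x\odot e_j)\otimes e_j,
\qquad\text{so that}\qquad (Bx)[w]=R(x\odot w).
\]
We have $\norm{B}_2^2=\sum_{i,j}\norm{R(e_i\odot e_j)}^2<\infty$. By
\eqref{eq:slice},
\begin{gather*}
\big((\sigma_h\otimes U_h)Bx\big)[w]=\sigma_hR(x\odot U_h^*w)
=R(U_hx\odot w)=(BU_hx)[w],\\
(B_gCv)[w]=R(U_g^*Cv\odot U_g^*w)=J\rho^{1/2}\pi_g^*(Cv\odot w).
\end{gather*}
The first line is the intertwining relation in the definition of $\cc$. The
second shows that the integrand in \eqref{eq:density} is $\norm{Wv(g)[w]}^2$. Put
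$X=\Omega$ and $w=e_j$ in \eqref{eq:density} and sum over $j$. By \eqref{eq:norm}
the result is $\norm{v}^2=\norm{B}_2^2\norm{v}^2$, so $B\in\cc$. Finally,
$\norm{Wv(g)[w]}^2=\scal{\phi_B(v\odot v,\dot g)w}{w}$ by \eqref{eq:ptrace}, and
so \eqref{eq:density} says that $\ii=\ii^B$.
\end{proof}

\section{Covariant instruments and projective representations}\label{sec:proj}

A \emph{projective unitary representation} is a weakly Borel map $U$ from $G$ to
the unitary group of $\hh$ with $U_e=I$ and $U_{ab}=\omega(a,b)U_aU_b$, where
$\omega$ takes values in the circle group $\mathbb T$. It lifts to the strongly
continuous representation $\tilde U(g,z)=z^{-1}U_g$ of the central extension
$G_\omega=G\times\mathbb T$. This is an lcsc group with $G_\omega/\mathbb T=G$,
modular function $(g,z)\mapsto\Delta(g)$, and Haar measure the product of $\mu_G$
with the normalized Haar measure of $\mathbb T$; see \cite{GQT85}. By definition,
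the operator $C$ of $U$ is that of $\tilde U$. All other definitions are
unchanged, and $\sigma$ is still an ordinary representation of $H$.

\begin{corollary}\label{cor:proj}
Theorem \ref{teo:main} holds for irreducible projective unitary representations.
\end{corollary}

\begin{proof}
Theorem \ref{teo:DM} for $\tilde U$ is the same statement as Theorem \ref{teo:DM}
for $U$. Neither $\pi_g$ nor $B_g$ changes when $U_g$ is replaced by
$\tilde U(g,z)$. Hence both are strongly continuous in $g$, and $\pi$ is an
ordinary representation of $G$. Apart from this, the group law of $U$ was used
only in the formula for $B_{gh}$ and in step (A), where the phases cancel. The
proof therefore applies as it stands.
\end{proof}

\section{Covariant instruments and completely positive maps}\label{sec:cp}

Different elements of $\cc$ may give the same instrument. The following form of
the theorem, also from \cite{CHT09}, removes this redundancy. Let $U$ be square
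integrable and possibly projective. Let $\pp$ be the set of normal completely
positive maps $\Phi:\lh\to\lh$ with $\tr{\Phi(I)}=1$ and
$\Phi(U_hAU_h^*)=U_h\Phi(A)U_h^*$ for all $h\in H$ and $A\in\lh$.

\begin{corollary}
The formula
\[
\tr{A\,\ii^\Phi_X(v\odot u)}
=\int_X\Delta(g)^{-1}\scal{U_g\Phi(U_g^*AU_g)U_g^*Cv}{Cu}\de\mu_\Omega(\dot g),
\]
for $A\in\lh$ and $v,u\in\dom C$, defines an affine bijection $\Phi\mapsto\ii^\Phi$
from $\pp$ onto the $U$-covariant instruments based on $\Omega$.
\end{corollary}

\begin{proof}
For $B\in\cc$, the map $\Phi_B(A)=B^*(I\otimes A)B$ is in $\pp$, and for it the
integrand above is $\tr{A\,\phi_B(v\odot u,\dot g)}$. Thus $\ii^{\Phi_B}=\ii^B$.

Every $\Phi\in\pp$ arises in this way. Indeed, the Choi form of its predual is
positive and $\pi|_H$-invariant, and the corresponding sums \eqref{eq:trace} are at
most $\tr{\Phi(I)}=1$. As in step (C), this form is given by a positive trace class
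operator commuting with $\pi|_H$. The construction in step (E) turns that operator
into an intertwiner $B$ with $\norm{(Bx)[w]}^2=\scal{\Phi(w\odot w)x}{x}$, that
is, $\Phi_B(w\odot w)=\Phi(w\odot w)$. By normality $\Phi_B=\Phi$, and then
$\norm{B}_2^2=\tr{\Phi(I)}=1$.

So the map is well defined and onto, and it is clearly affine. The integrand is
continuous and $\mu_\Omega$ has full support, so $\ii^\Phi$ determines its value
$\scal{\Phi(A)Cv}{Cu}$ at $\dot e$. Since $\ran C$ is dense, the map is injective.
\end{proof}

\section{General structure theorem}\label{sec:structure}

We return to the setting of Section \ref{sec:def}, where $U$ may be reducible and
the action need not be transitive. The next result \cite[Theorem 1]{CHT09} is the
covariant version of Ozawa's dilation theorem \cite{Ozawa84}; see also
\cite{Holevo98,HaPe17}. We prove it by applying Naimark's construction to the Choi
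form. This produces the auxiliary space itself, so no representation of $\lh$ has
to be built, shown to be normal, and factored out.

\begin{theorem}
For every $U$-covariant instrument $\ii$ there are a separable Hilbert space
$\kk$, a strongly continuous unitary representation $D$ of $G$ in $\kk$, a
projection valued measure $P$ on $\boro$ acting in $\kk$, and an isometry
$W:\hh\to\kk\otimes\hh$ such that, for all $g$, $X$ and $T$,
\begin{gather}
D_gP(X)D_g^*=P(g\cdot X),\qquad WU_g=(D_g\otimes U_g)W,\label{eq:s1}\\
\ii_X(T)=\trap{\kk}{(P(X)\otimes I)WTW^*},\label{eq:s2}
\end{gather}
and the vectors $(P(X)\otimes A)Wv$, with $X\in\boro$, $A\in\lh$ and $v\in\hh$, are
total in $\kk\otimes\hh$. These properties determine $(\kk,D,P,W)$ up to unitary
equivalence.
\end{theorem}

\begin{proof}
(A) The kernel $q_{X\cap Y}(K,L)$ on pairs $(X,K)$, $(Y,L)$ of a Borel set and a
finite rank operator is positive semidefinite. Indeed, if $Z$ runs over the atoms
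of the algebra generated by $X_1,\dots,X_k$, then
\[
\sum\nolimits_{i,j}q_{X_i\cap X_j}(K_i,K_j)=\sum\nolimits_Zq_Z(K_Z,K_Z),
\qquad K_Z=\sum\nolimits_{i:\,Z\subset X_i}K_i .
\]
So there is a Hilbert space $\kk$ with a total family of vectors $\eta(X,K)$ whose
scalar products are given by this kernel. They are linear in $K$ and additive in
$X$. Let $P(Y)$ project onto the closed span of the $\eta(X,K)$ with $X\subset Y$.
Then $P(Y)\eta(X,K)=\eta(X\cap Y,K)$, and $P$ is a projection valued measure
because $q_X$ is $\sigma$-additive in $X$. By \eqref{eq:cov}, the rule
$D_g\eta(X,K)=\eta(g\cdot X,\pi_gK)$ defines a unitary representation satisfying
the first relation in \eqref{eq:s1}.

(B) Put $R(K)=\eta(\Omega,K)$, so that $\norm{R(v\odot w)}\leq\norm{v}\norm{w}$,
and write $P(f)=\int f\de P$. The vectors $P(f)R(v\odot w)$ with $f\in C_0(\Omega)$
are total, since $C_0(\Omega)$ is dense in the $L^2$ space of every finite Borel
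measure. They depend continuously on $(f,v,w)\in C_0(\Omega)\times\hh\times\hh$.
Hence $\kk$ is separable. Also $D$ is strongly continuous, because
\[
D_gP(f)R(v\odot w)=P(g\cdot f)R(U_gv\odot U_gw),
\]
where the translate $(g\cdot f)(y)=f(g^{-1}\cdot y)$ is norm continuous in $g$.

(C) We have $\sum_j\norm{R(v\odot e_j)}^2=\tr{\ii_\Omega(v\odot v)}=\norm{v}^2$.
So $Wv=\sum_jR(v\odot e_j)\otimes e_j$ is an isometry, with
$(Wv)[w]=R(v\odot w)$. The second relation in \eqref{eq:s1} follows from
\eqref{eq:slice} and $D_gR=R\pi_g$. Equation \eqref{eq:s2} follows from
\eqref{eq:ptrace} and \eqref{eq:choi} for $T$ of rank one, and then for all $T$ by
continuity. Totality holds because
$(P(X)\otimes(u\odot w))Wv=\eta(X,v\odot w)\otimes u$.

(D) Let $(\kk',D',P',W')$ have the same properties. By \eqref{eq:ptrace} and
\eqref{eq:s2}, the vectors $P'(X)(W'v)[w]$ have the same scalar products as the
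vectors $\eta(X,v\odot w)$. They are total in $\kk'$, since
$(P'(X)\otimes A)W'v=\sum_jP'(X)(W'v)[e_j]\otimes Ae_j$. Hence
$V\eta(X,v\odot w)=P'(X)(W'v)[w]$ defines a unitary $V:\kk\to\kk'$, with $VP=P'V$
and $(V\otimes I)W=W'$. Finally, \eqref{eq:s1} gives
$D'_gP'(X)(W'v)[w]=P'(g\cdot X)(W'U_gv)[U_gw]$, so $VD=D'V$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CHT09}
C.~Carmeli, T.~Heinosaari, and A.~Toigo.
\newblock Covariant quantum instruments.
\newblock {\em J. Funct. Anal.}, 257:3353--3374, 2009.
\newblock Numbering as in arXiv:0805.3917.

\bibitem{CDT03}
G.~Cassinelli, E.~De~Vito, and A.~Toigo.
\newblock Positive operator valued measures covariant with respect to an
irreducible representation.
\newblock {\em J. Math. Phys.}, 44:4768--4775, 2003.

\bibitem{CDP09}
G.~Chiribella, G.M. D'Ariano, and P.~Perinotti.
\newblock Realization schemes for quantum instruments in finite dimensions.
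\newblock arXiv:0810.3211, 2008.

\bibitem{Choi75}
M.-D. Choi.
\newblock Completely positive linear maps on complex matrices.
\newblock {\em Linear Algebra Appl.}, 10:285--290, 1975.

\bibitem{Davies70}
E.B. Davies.
\newblock On the repeated measurement of continuous observables in quantum
mechanics.
\newblock {\em J. Funct. Anal.}, 6:318--346, 1970.

\bibitem{DaLe70}
E.B. Davies and J.T. Lewis.
\newblock An operational approach to quantum probability.
\newblock {\em Comm. Math. Phys.}, 17:239--260, 1970.

\bibitem{DuMo76}
M.~Duflo and C.C. Moore.
\newblock On the regular representation of a nonunimodular locally compact group.
\newblock {\em J. Funct. Anal.}, 21:209--243, 1976.

\bibitem{Haapasalo19}
E.~Haapasalo.
\newblock The Choi--Jamio{\l}kowski isomorphism and covariant quantum channels.
\newblock arXiv:1906.11442, 2019.

\bibitem{HaPe17}
E.~Haapasalo and J.-P. Pellonp\"a\"a.
\newblock Covariant KSGNS construction and quantum instruments.
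\newblock arXiv:1506.01218, 2015.

\bibitem{HaPe21}
E.~Haapasalo and J.-P. Pellonp\"a\"a.
\newblock Optimal covariant quantum measurements.
\newblock arXiv:2009.14080, 2020.

\bibitem{Holevo79}
A.S. Holevo.
\newblock Covariant measurements and uncertainty relations.
\newblock {\em Rep. Math. Phys.}, 16:385--400, 1979.

\bibitem{Holevo98}
A.S. Holevo.
\newblock Radon--Nikod\'ym derivatives of quantum instruments.
\newblock {\em J. Math. Phys.}, 39:1373--1387, 1998.

\bibitem{Holevo10}
A.S. Holevo.
\newblock On the Choi--Jamiolkowski correspondence in infinite dimensions.
\newblock arXiv:1004.0196, 2010.

\bibitem{Kiukas06}
J.~Kiukas.
\newblock Covariant observables on a nonunimodular group.
\newblock {\em J. Math. Anal. Appl.}, 324:491--503, 2006.
\newblock Numbering as in arXiv:math-ph/0601003.

\bibitem{KLY06}
J.~Kiukas, P.~Lahti, and K.~Ylinen.
\newblock Normal covariant quantization maps.
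\newblock {\em J. Math. Anal. Appl.}, 319:783--801, 2006.

\bibitem{Ozawa84}
M.~Ozawa.
\newblock Quantum measuring processes of continuous observables.
\newblock {\em J. Math. Phys.}, 25:79--87, 1984.

\bibitem{GQT85}
V.S. Varadarajan.
\newblock {\em Geometry of Quantum Theory}.
\newblock Springer-Verlag, New York, second edition, 1985.

\bibitem{Wendel52}
J.G. Wendel.
\newblock Left centralizers and isomorphisms of group algebras.
\newblock {\em Pacific J. Math.}, 2:251--261, 1952.

\bibitem{Werner84}
R.F. Werner.
\newblock Quantum harmonic analysis on phase space.
\newblock {\em J. Math. Phys.}, 25:1404--1411, 1984.

\end{thebibliography}

\end{document}
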